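\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\go}{\mathit{go}}
\newcommand{\wait}{\mathit{wait}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Games without Approximate Nash Equilibria]{Concurrent Reachability Games without Approximate Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Concurrent games are a standard model of multi-agent systems, and Nash
equilibrium is the standard account of rational behaviour in them. In the
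conventional model, a strategy chooses an action, possibly at random, on the
basis of the states visited so far. It is a long-standing question whether
$\eps$-Nash equilibria then exist for every $\eps>0$, at least when all players
have reachability goals. We show that they need not: \emph{there is a
deterministic three-player reachability game with seven states that has no
$\eps$-Nash equilibrium for any $\eps<1/120$}. This holds for randomised
strategies with unlimited memory, even if the players share a public coin.
Splitting one state gives a bisimilar game with an exact equilibrium. Of the
three bisimulation-invariant models of strategies proposed by Gutierrez,
Harrenstein, Perelli, and Wooldridge, two inherit the non-existence. We also
show that approximate correlated equilibria exist in all deterministic
reachability games, and that, once chance moves are allowed, it is undecidable
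whether a reachability game has an $\eps$-Nash equilibrium for every $\eps>0$.
\end{abstract}

\maketitle

\section{Introduction}

A multi-agent system can be modelled as a game on a finite graph. In each round
the players choose actions simultaneously, their choices determine the next
state, and each player wants the resulting run to satisfy a temporal goal. To
verify such a system is to ask what holds in its Nash equilibria. In the
\emph{conventional} model, which underlies Alternating-time Temporal
Logic~\cite{AHK02} and Strategy Logic~\cite{MMPV14}, a strategy is a function of
the sequence of states visited. Players thus see the state, and they see the
actions only as far as the state reveals them.

Gutierrez, Harrenstein, Perelli, and Wooldridge~\cite{GHPW19} found that in this
model a game may have a Nash equilibrium while a bisimilar game has none. They
proposed three other models of strategies in which this cannot happen. Their
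result concerns deterministic strategies, for which equilibria are missing
already in matching pennies, and both of their games have equilibria once the
players may randomise. In games of infinite duration randomisation alone is not
enough, because a supremum need not be attained~\cite{Eve57}. One therefore also
lets the players ignore gains of at most~$\eps$. Whether these two concessions
suffice is the basic existence question of the area, and it arises already for
the simplest liveness goals:
\begin{center}
\emph{Does every concurrent reachability game have an $\eps$-Nash equilibrium
for every $\eps>0$?}
\end{center}
Existence is known for discounted payoffs~\cite{Fin64}, for safety
goals~\cite{SS01}, and for two-player zero-sum reachability games~\cite{Eve57}.
For any number of players with reachability goals, Chatterjee, Majumdar, and
Jurdzi\'nski~\cite{CMJ04} stated a positive answer in memoryless strategies.
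That statement is too strong, since a three-player game of Flesch, Thuijsman,
and Vrieze~\cite{FTV97} requires memory. For general strategies the question has
remained open; see~\cite{AHB26} for a recent mention.

We show that, in the conventional model, the answer is no. Our counter-example
has three players, seven states, and deterministic transitions. Under every
profile of randomised strategies, the amounts that the three players can gain by
deviating add up to at least~$1/40$ (Theorem~\ref{thm:main}). The bound persists
if the players remember their own actions and observe a public coin. The same
game rules out a general existence theorem for B\"uchi, parity, LTL, or
mean-payoff goals.

We then draw the consequences for bisimulation invariance. Splitting one state
of the example produces a bisimilar game with an \emph{exact} equilibrium
(Theorem~\ref{thm:exact}). So the phenomenon discovered in~\cite{GHPW19}
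survives both randomisation and approximation. Moreover, two of the three models
proposed there restore invariance by losing the approximate equilibria in both
games (Theorem~\ref{thm:trace}). Table~\ref{tab:summary} summarises these
results. On the positive side, a device that sends private messages restores
existence in every deterministic reachability game
(Theorem~\ref{thm:correlated}). Finally, no algorithm can recognise the
stochastic reachability games that have approximate equilibria
(Theorem~\ref{thm:undecidable}).

The existence question also has a version in which all actions are observed. We
do not settle that version, which is discussed in Section~\ref{sec:conclusion}.

\subsection{A Motivating Example}\label{sec:example}

Two thieves, players~$1$ and~$2$, stand at doors~$1$ and~$2$ of a building. In
every round each thief either \emph{waits} or \emph{goes}, and at the same time
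a guard, player~$3$, watches one of the doors. If both thieves wait, nothing
happens, and they do not learn which door was watched. Otherwise four lottery
tickets are handed out as in Table~\ref{tab:game}, and the holder of a randomly
drawn ticket wins. If the thieves wait forever, nobody wins.

\begin{table}[ht]
\centering
\begin{tabular}{lllcc}
\toprule
thief 1 & thief 2 & door watched & next state & tickets of players $1,2,3$\\
\midrule
$\wait$ & $\wait$ & $1$ or $2$ & $s_0$       & (play again)\\
$\go$   & $\wait$ & $1$        & $e_3$       & $(0,0,4)$\\
$\go$   & $\wait$ & $2$        & $\ell_1$    & $(1,3,0)$\\
$\wait$ & $\go$   & $2$        & $e_3$       & $(0,0,4)$\\
$\wait$ & $\go$   & $1$        & $\ell_2$    & $(3,1,0)$\\
$\go$   & $\go$   & $1$ or $2$ & $\ell_{12}$ & $(1,1,2)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The transitions at the initial state $s_0$ of the game $G$.}
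\label{tab:game}
\end{table}

Informally, the obstruction is as follows. The thieves cannot both wait forever,
because the guard cannot watch both doors. If one thief is more likely to go
than the other, the guard watches his door, and going alone earns him nothing.
This pushes the thieves to go at equal rates. But then at least one of them
prefers the other to go first, and wants to postpone his own move. There is no
last round to stop the postponing.

If the thieves could see where the guard had been, they could reward her for
looking away, and one of them could go alone. To give them this information it
is enough to split $s_0$ into two bisimilar copies.

\section{Preliminaries}

We use the framework of~\cite{GHPW19}, restricted to finite structures.

\subsection*{Concurrent Game Structures}
A \emph{concurrent game structure} is a tuple
$M=(\Ag,\AP,\Ac,\St,s_0,\lambda,\delta)$. Here $\Ag$, $\AP$, $\Ac$, and $\St$
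are finite sets of players, propositions, actions, and states, $s_0$ is the
initial state, and $\lambda\colon\St\to2^{\AP}$ is a labelling. At a state~$s$,
player~$i$ has a non-empty set $\Ac_i(s)\subseteq\Ac$ of actions. A
\emph{direction} at~$s$ is a tuple $d\in\prod_i\Ac_i(s)$, and it leads to the
state $\delta(s,d)$. A state is \emph{absorbing} if all its directions lead back
to it. In a structure \emph{with chance moves}, $\delta(s,d)$ is instead a
rational probability distribution over states. Structures have no chance moves
unless we say so.

A play $s_0,d_0,s_1,d_1,\dots$ proceeds in rounds $t=0,1,\dots$. Its
\emph{computation} is its sequence of directions, its \emph{run} is its sequence
of states, and its \emph{trace} is the sequence of the labels of these states.

\subsection*{Bisimilarity}
A \emph{bisimulation} is a relation between states such that related states have
the same label and the same directions, and each direction leads from related
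states to related states. Two states are \emph{bisimilar} if some bisimulation
relates them. Two structures are bisimilar if their initial states are.

\section{Games on Concurrent Game Structures}

\subsection*{Strategies and Strategy Profiles}
A \emph{strategy} of player~$i$ prescribes in each round a probability
distribution over her available actions. The players randomise independently. A
strategy is \emph{computation-based}, \emph{run-based}, or \emph{trace-based} if
this distribution is a function of, respectively, the computation, the run, or
the trace so far. A run-based strategy is \emph{bisimulation-invariant} if it
agrees on any two finite runs whose states are bisimilar position by position.
These are the randomised versions of the four models of~\cite{GHPW19}. Run-based
strategies are the conventional model, as used with randomisation
in~\cite{BMS14,BMS16}.

Our negative result holds for a larger class. A \emph{public coin} is a sequence
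$\xi_0,\xi_1,\dots$ of independent random signals, each with finite range, which
is independent of the players' own randomisation. The signal~$\xi_t$ is announced
at the start of round~$t$. An \emph{extended} strategy may depend on the run so
far, on the signals so far, and on the player's own earlier actions.

\subsection*{Goals and Nash Equilibrium}
A \emph{reachability game} is a structure together with a proposition~$p_i$ for
each player~$i$. She \emph{wins} a play if it satisfies $\mathbf{F}\,p_i$, that
is, if $p_i$ holds at some state of the play. Her payoff $\pay_i(f)$ under a
strategy profile~$f$ is the probability that she wins. Given a model of
strategies, her \emph{regret} is
\[
  \reg_i(f)=\sup_{g_i}\,\pay_i(f_{-i},g_i)-\pay_i(f),
\]
where $g_i$ ranges over her strategies in that model. The profile is an
\emph{$\eps$-Nash equilibrium} if all regrets are at most~$\eps$. It is an
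(exact) \emph{Nash equilibrium} if they are all~$0$.

\section{Non-Existence of Approximate Nash Equilibria}\label{sec:main}

\subsection*{The Game}
The structure~$M$ has the seven states $s_0$, $\ell_1$, $\ell_2$, $\ell_{12}$,
$e_1$, $e_2$, and~$e_3$. Each is labelled by a proposition of its own, and that
of~$e_i$ is~$p_i$. The actions and transitions at~$s_0$ are given in
Table~\ref{tab:game}. The states~$e_i$ are absorbing. At the three \emph{lottery
states}, each player chooses a number in $\{0,1,2,3\}$, and the sum modulo~$4$
selects the next state from a list of four:
\[
  \ell_1\colon\ (e_1,e_2,e_2,e_2),\qquad
  \ell_2\colon\ (e_2,e_1,e_1,e_1),\qquad
  \ell_{12}\colon\ (e_1,e_2,e_3,e_3).
\]
Let $G$ be the reachability game on~$M$ with goals $\mathbf{F}\,p_1$,
$\mathbf{F}\,p_2$, and $\mathbf{F}\,p_3$. In this section we use only two facts
about the play after it leaves~$s_0$.
\begin{itemize}
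\item[(F1)] If the play leaves~$s_0$, exactly one player wins. Otherwise nobody
  wins.
\item[(F2)] Suppose a player chooses uniformly at the lottery states. Then,
  whatever the others do there, four times her payoff equals her expected number
  of tickets in Table~\ref{tab:game}. Here a play that never leaves~$s_0$ gives
  no tickets.
\end{itemize}

\subsection*{An Invariant}
We will follow three numbers backwards in time. The numbers $b_1$ and~$b_2$ are
the expected tickets that the thieves can secure by deviating. The number~$w$
measures how far the thieves are from eventually going, and from doing so at
equal rates. Let $C$ be the set of triples $(b_1,b_2,w)$ of real numbers with
$0\le w\le2$ that satisfy
\begin{align}
  b_1+b_2 &\ge 1, \label{eq:c1}\\
  b_i &\ge \tfrac34-\tfrac38\,w \qquad (i=1,2), \label{eq:c2}\\
  b_1+b_2 &\ge 3-\sqrt{18w/5}. \label{eq:c3}
\end{align}
Note that $b_1,b_2\ge0$ on~$C$, by~\eqref{eq:c2}.

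\begin{lem}\label{lem:basic}
The set~$C$ is convex. It contains $(b_1,b_2,2)$ whenever $b_1,b_2\ge0$ and
$b_1+b_2\ge1$. Every triple in~$C$ satisfies $b_1+b_2+w\ge 21/10$.
\end{lem}

\begin{proof}
Convexity holds because the square root is concave. The second claim holds
because $\sqrt{36/5}>2$. For the third, \eqref{eq:c3} gives
\[
  b_1+b_2+w\ \ge\ 3-\sqrt{18w/5}+w
  \ =\ \tfrac{21}{10}+\bigl(\sqrt w-\sqrt{9/10}\,\bigr)^2. \qedhere
\]
\end{proof}

The next lemma says that $C$ is preserved when an arbitrary round is put in
front of the play. In that round thief~$i$ goes with probability~$q_i$, and the
guard watches door~$2$ with probability~$y$. No equilibrium condition is imposed
on these probabilities.

\begin{lem}\label{lem:step}
Let $(b_1',b_2',w')\in C$ and $q_1,q_2,y\in[0,1]$, and write $u_i=1-q_i$.
Suppose that
\begin{align}
  b_1&\ge q_2+u_2\,y,          & b_2&\ge q_1+u_1(1-y), \label{eq:go}\\
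  b_1&\ge 3q_2(1-y)+u_2\,b_1', & b_2&\ge 3q_1y+u_1\,b_2', \label{eq:wait}
\end{align}
and that
\begin{equation}\label{eq:w}
  w=2\,|q_1-q_2|+u_1u_2\,w'.
\end{equation}
Then $(b_1,b_2,w)\in C$.
\end{lem}

\begin{proof}
The statement is symmetric under exchanging the indices $1$ and~$2$ and
replacing $y$ by $1-y$. Since $|q_1-q_2|\le\max(q_1,q_2)$ and
$u_1u_2\le1-\max(q_1,q_2)$, we have $0\le w\le2$. By~\eqref{eq:go}, $b_1\ge y$
and $b_2\ge1-y$, which gives~\eqref{eq:c1}.

For~\eqref{eq:c2} it suffices to treat $i=1$. Multiply the bound on~$b_1$
in~\eqref{eq:go} by~$3q_2$, multiply the one in~\eqref{eq:wait} by~$u_2$, and
add. The terms in~$y$ cancel, and we obtain
\[
  (1+2q_2)\,b_1\ \ge\ 3q_2+u_2^2\,b_1'.
\]
As $1-2q_2\le u_2^2$, it follows that
\[
  (1+2q_2)\bigl(\tfrac34-b_1\bigr)
  \ \le\ \tfrac34(1-2q_2)-u_2^2\,b_1'
  \ \le\ u_2^2\bigl(\tfrac34-b_1'\bigr)
  \ \le\ \tfrac38\,u_2^2\,w'.
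\]
Moreover, $u_2^2w'-u_1u_2w'=u_2w'(q_1-q_2)\le2|q_1-q_2|$, so that
$u_2^2w'\le w$. Since $w\ge0$ and $1+2q_2\ge1$, we conclude that
$\frac34-b_1\le\frac38w$.

For~\eqref{eq:c3} we may assume that $q_1\ge q_2$. Put
\[
  \Delta=q_1-q_2=u_2-u_1,\qquad z=3-b_1-b_2,\qquad z'=3-b_1'-b_2'.
\]
We may also assume that $z>0$, and we must show that $w\ge\frac5{18}z^2$. Adding
the two inequalities in~\eqref{eq:wait} gives
$b_1+b_2\ge3q_2+u_1(b_1'+b_2')+\Delta b_1'$, that is,
\begin{equation}\label{eq:z}
  z\ \le\ u_1z'+\Delta\,(3-b_1').
\end{equation}
In particular $u_2>0$, since otherwise $u_1=\Delta=0$. We distinguish two cases.

\smallskip\noindent\emph{Case 1: $w'\le 8/7$.}
By~\eqref{eq:c2} for the primed triple,
$3-b_1'\le\frac94+\frac37=\frac{75}{28}<\sqrt{36/5}$. By~\eqref{eq:c3} for the
primed triple, $z'\le\sqrt{18w'/5}$. So~\eqref{eq:z} and the Cauchy--Schwarz
inequality give
\[
  \tfrac5{18}\,z^2
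  \ \le\ \bigl(u_1\sqrt{w'}+\Delta\sqrt2\,\bigr)^2
  \ \le\ \Bigl(\frac{u_1}{u_2}+\Delta\Bigr)\bigl(u_1u_2w'+2\Delta\bigr)
  \ \le\ w.
\]
The last step uses $u_1/u_2+\Delta\le(u_1+\Delta)/u_2=1$.

\smallskip\noindent\emph{Case 2: $w'>8/7$.}
Now $w\ge2\Delta+\frac87u_1u_2$. If $z\le2u_1$, then
$w\ge\frac87u_1^2\ge\frac27z^2\ge\frac5{18}z^2$. So let $z>2u_1$. Since $z'\le2$
and $b_1'\ge0$, inequality~\eqref{eq:z} gives $z\le2u_1+3\Delta$. Hence
$3\Delta\ge z-2u_1>0$ and $3u_2\ge z+u_1$. We have already proved~\eqref{eq:c1},
which says that $z\le2$. Therefore
\[
  3w\ \ge\ z(z-2u_1)+\tfrac87\,u_1(z+u_1)
  \ =\ \tfrac{47}{56}\,z^2+\tfrac87\bigl(u_1-\tfrac38z\bigr)^2 .
\]
As $\frac{47}{56}>\frac56$, we again obtain $w\ge\frac5{18}z^2$.
\end{proof}

\subsection*{Run-based Strategies}
We can now prove the main result.

\begin{thm}\label{thm:main}
Every profile~$f$ of run-based strategies in~$G$ satisfies
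\[
  \reg_1(f)+\reg_2(f)+\reg_3(f)\ \ge\ \tfrac1{40}.
\]
The same holds for extended strategies, with any public coin. Hence, in either
model, $G$ has no $\eps$-Nash equilibrium for any $\eps<1/120$.
\end{thm}

\begin{proof}
Fix a public coin and a profile~$f$ of extended strategies. The deviations we
use depend only on the run and the signals. The claim for run-based strategies
is therefore the special case of constant signals.

Call a possible sequence of signals $h=(\xi_0,\dots,\xi_t)$ a \emph{node} of
\emph{depth}~$t$. If the play is still at~$s_0$ in round~$t$, both thieves have
waited in all earlier rounds. So thief~$i$ goes with a probability~$q_i(h)$ that
depends only on the current node. Let $y(h)$ be the probability that the guard
watches door~$2$ in round~$t$ when her strategy is supplied with the signals~$h$
and the run $s_0,\dots,s_0$. Her actions have no influence on whether the play
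stays at~$s_0$, and the thieves do not see them. Thus, whatever strategies the
thieves use, the following holds conditionally on~$h$ and on the play being
at~$s_0$: the three actions of round~$t$ are independent, and door~$2$ is
watched with probability~$y(h)$.

A \emph{plan} is a strategy that depends only on the current node at~$s_0$, and
that chooses uniformly at the lottery states. By~(F2), the payoff of a plan is a
quarter of its expected number of tickets.

\smallskip\noindent\emph{The thieves' deviations.}
For $i=1,2$, let $b_i(h)$ be the supremum of the expected tickets of thief~$i$
over all his plans, when play starts at~$s_0$ at the node~$h$ and the other two
players act according to the probabilities $q_{3-i}(\cdot)$ and~$y(\cdot)$. Let
$b_i'(h)$ be the average of $b_i(h,\xi)$ over the next signal~$\xi$. At~$h$ a
thief can go at once. He can also wait, and then use an almost optimal plan from
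each of the finitely many next nodes. By Table~\ref{tab:game}, these two options
give~\eqref{eq:go} and~\eqref{eq:wait} at every node.

\smallskip\noindent\emph{The guard's deviation.}
Let the guard use the plan that always watches the door of a thief who is at
least as likely to go as the other. At a node, the play leaves~$s_0$ with
probability $1-u_1u_2$, where $u_i=1-q_i$. Her expected tickets from that round
are
\[
  4\max(q_1u_2,\,q_2u_1)+2q_1q_2\ =\ 2(1-u_1u_2)+2\,|q_1-q_2|.
\]
Fix $T\ge1$. Let $P_T$ be the probability that the play leaves~$s_0$ in one of
the rounds $0,\dots,T-1$. Let $D_T$ be the expected sum of $|q_1-q_2|$ over
those of these rounds that are played at~$s_0$. Both numbers depend only on the
thieves' strategies. The guard's plan earns at least $2P_T+2D_T$ tickets in
expectation.

\smallskip\noindent\emph{Combining the deviations.}
Put $w(h)=2$ at depth~$T$. At smaller depths define $w(h)$ by~\eqref{eq:w},
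taking for~$w'$ the average of $w(h,\xi)$ over the next signal. At depth~$T$ the
triple $(b_1(h),b_2(h),w(h))$ lies in~$C$, by~\eqref{eq:go} and
Lemma~\ref{lem:basic}. By the convexity of~$C$ and Lemma~\ref{lem:step}, the
same holds at every smaller depth. It also holds for the average
$(\bar b_1,\bar b_2,\bar w)$ of the triples at depth~$0$.

Unfolding~\eqref{eq:w} gives $\bar w=2D_T+2(1-P_T)$. So the guard's plan earns
at least $\bar w-2+4P_T$ tickets. By Lemma~\ref{lem:basic},
\[
  4\sum_{i=1}^3\sup_{g_i}\,\pay_i(f_{-i},g_i)
  \ \ge\ \bar b_1+\bar b_2+\bar w-2+4P_T
  \ \ge\ \tfrac1{10}+4P_T.
\]
As $T\to\infty$, $P_T$ tends to the probability that the play leaves~$s_0$
under~$f$. By~(F1), that probability is $\sum_i\pay_i(f)$. Thus
$4\sum_i\reg_i(f)\ge\frac1{10}$.
\end{proof}

\begin{cor}\label{cor:goals}
Theorem~\ref{thm:main} remains true if each player~$i$ has the B\"uchi goal
$\mathbf{GF}\,p_i$, or the co-B\"uchi goal $\mathbf{FG}\,p_i$, or maximises the
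expected long-run frequency of~$p_i$.
\end{cor}

\begin{proof}
The proposition~$p_i$ holds only at the absorbing state~$e_i$. So all these
payoffs agree with that of $\mathbf{F}\,p_i$ on every play.
\end{proof}

\section{Existence of Equilibria under Bisimilarity}\label{sec:bisim}

Let $M'$ be obtained from~$M$ by replacing $s_0$ with two copies $s^1$
and~$s^2$, of which $s^1$ is initial. Both have the label of~$s_0$. From either
copy, the direction $(\wait,\wait,j)$ leads to~$s^j$, and all other directions
act as before. Relating both copies to~$s_0$, and every other state to itself,
gives a bisimulation. Let $G'$ be the game on~$M'$ with the same goals as~$G$.

\subsection*{Run-based and Computation-based Strategies}
In~$G'$ the run reveals which doors the guard has watched. We use this to let
only thief~$1$ go, while compensating the guard later for watching the wrong
door. Put $y_0=2/3$ and, given $y_t$, put
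\[
  \eta_t=\frac{\min(y_t-\frac13,\ 1-y_t)}{t+2},\qquad
  r_t=\frac{\eta_t}{1+\eta_t},
\]
and
\[
  y_{t+1}=
  \begin{cases}
    y_t+\eta_t\,y_t     & \text{if door $1$ is watched in round $t$,}\\
    y_t-\eta_t\,(1-y_t) & \text{if door $2$ is watched in round $t$.}
  \end{cases}
\]
Since $|y_{t+1}-y_t|\le\eta_t$, we have $\frac13<y_t<1$ after every sequence of
doors.

\begin{lem}\label{lem:martingale}
Suppose that, given the past, door~$2$ is watched in each round~$t$ with
probability~$y_t$. Then $(y_t)$ is a martingale, and $\sum_t r_t=\infty$ almost
surely.
\end{lem}

\begin{proof}
The expected increment of~$y_t$ is $(1-y_t)\eta_ty_t-y_t\eta_t(1-y_t)=0$. Let
$m_t$ be either of the martingales $y_t-\frac13$ and $1-y_t$. It takes values in
$(0,1)$, so it converges almost surely. Write $m_{t+1}=m_t(1+\zeta_t)$. Then
$\zeta_t$ has conditional mean~$0$, and $|\zeta_t|\le1/(t+2)$. As
$\ln(1+\zeta)\ge\zeta-\zeta^2$ for $|\zeta|\le\frac12$,
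\[
  \E[-\ln m_t]\ \le\ -\ln m_0+\sum_{k\ge0}(k+2)^{-2}
\]
for all~$t$. By Fatou's lemma, the limit of~$m_t$ is almost surely positive.
Hence $(t+2)\eta_t$ almost surely has a positive limit. Since $r_t\ge\eta_t/2$,
the claim follows.
\end{proof}

\begin{thm}\label{thm:exact}
The game~$G'$ has an exact Nash equilibrium in run-based strategies. Both $G$
and~$G'$ have one in computation-based strategies.
\end{thm}

\begin{proof}
Consider the following profile, which is available in all three cases. If nobody
has gone before round~$t$, then thief~$1$ goes with probability~$r_t$, thief~$2$
waits, and the guard watches door~$2$ with probability~$y_t$. At the lottery
states everybody chooses uniformly.

We give each player a \emph{score} in every round. While nobody has gone, the
scores are $(y_t,\,3y_t,\,4-4y_t)$. At a lottery state they are the numbers of
tickets. At~$e_i$, player~$i$ has score~$4$ and the others have score~$0$. We
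claim that no action of a single player raises her expected score.

At a lottery state this holds because the sum stays uniform when one player
deviates. Before anybody has gone, we drop the index~$t$, and use
$(1-r)(1+\eta)=1$ and the martingale property. The expected next score of each
player under each of her actions is then
\begin{align*}
  \text{thief 1 goes or waits:}&\quad y,\\
  \text{thief 2 waits:}&\quad 3ry+(1-r)\,3y=3y,\\
  \text{thief 2 goes:}&\quad r+(1-r)(1-y)\le1<3y,\\
  \text{guard watches door 1:}&\quad 4r+(1-r)\bigl(4-4(1+\eta)y\bigr)=4-4y,\\
  \text{guard watches door 2:}&\quad 4(1-r)(1+\eta)(1-y)=4-4y.
\end{align*}
This proves the claim. So under any unilateral deviation the deviator's score is
a non-negative supermartingale, and she wins with probability at most a quarter
of her initial score. These three bounds are $\frac16$, $\frac12$,
and~$\frac13$.

Under the profile itself, the probability that nobody ever goes is
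$\E\prod_t(1-r_t)$, which is~$0$ by Lemma~\ref{lem:martingale}. Hence the three
payoffs add up to~$1$. So do the three bounds, and therefore every player
attains her bound.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the following.

\begin{cor}
For every $\eps\in[0,1/120)$, the existence of an $\eps$-Nash equilibrium in
randomised run-based strategies is not invariant under bisimilarity, already for
three-player reachability games.
\end{cor}

\subsection*{Trace-based and Bisimulation-invariant Strategies}
The remaining two models cannot tell $s^1$ from~$s^2$, and so they inherit the
non-existence.

\begin{thm}\label{thm:trace}
Let $N$ be any structure bisimilar to~$M$, and let $\eps<1/120$. The game on~$N$
with the goals of~$G$ has no $\eps$-Nash equilibrium in trace-based strategies,
and none in bisimulation-invariant strategies.
\end{thm}

\begin{proof}
The states of~$M$ have distinct labels. So each reachable state of~$N$ is
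bisimilar to exactly one state of~$M$, namely the one with the same label. The
resulting map preserves directions and commutes with transitions, and it maps
the finite runs of~$N$ onto those of~$M$. Two runs of~$N$ have the same image if
and only if they have the same trace, and also if and only if they are bisimilar
position by position. Thus both kinds of strategies in~$N$ correspond
bijectively to the run-based strategies in~$M$, with the same payoffs. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Strategies & Game $G$ & Bisimilar game $G'$\\
\midrule
computation-based      & $+$ (Th.~\ref{thm:exact}) & $+$ (Th.~\ref{thm:exact})\\
run-based              & $-$ (Th.~\ref{thm:main})  & $+$ (Th.~\ref{thm:exact})\\
trace-based            & $-$ (Th.~\ref{thm:trace}) & $-$ (Th.~\ref{thm:trace})\\
bisimulation-invariant & $-$ (Th.~\ref{thm:trace}) & $-$ (Th.~\ref{thm:trace})\\
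\bottomrule
\end{tabular}
\medskip
\caption{Existence in randomised strategies. Here $+$ means that an exact Nash
equilibrium exists, and $-$ that no $\eps$-Nash equilibrium exists for
$\eps<1/120$.}
\label{tab:summary}
\end{table}

\section{Correlation}\label{sec:correlation}

By Theorem~\ref{thm:main}, a public coin does not restore existence. We now show
that private messages do, in every deterministic reachability game.

A \emph{correlation device} draws, before the play begins, an infinite sequence
of messages for each player. At the start of round~$t$, each player privately
receives her message number~$t$. The device observes nothing of the play.
Strategies may depend on the run and on the player's own messages and actions so
far. A \emph{correlated $\eps$-equilibrium} is a device together with an
$\eps$-Nash equilibrium in such strategies.

Fix a reachability game. A \emph{position} is a pair $z=(s,W)$, where $s$ is the
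current state and $W$ is the set of players whose goals have been met so far.
The current position is a function of the run. A profile is \emph{stationary} if
it depends only on the current position.

\begin{lem}\label{lem:discount}
For every $\eps>0$ there are stationary profiles $x$ and~$\bar x$, and
functions~$v_i$ from positions to $[0,1]$, such that for all players~$i$ and
positions~$z$:
\begin{enumerate}
\item under~$x$, player~$i$ wins from~$z$ with probability at least $v_i(z)$;
\item every action in the support of $x_i(z)$ maximises, against $x_{-i}(z)$,
  the expected value of~$v_i$ at the next position;
\item against $\bar x_{-i}$, player~$i$ cannot win from~$z$ with probability
  greater than $v_i(z)+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\beta<1$, give player~$i$ the discounted payoff
$(1-\beta)\sum_t\beta^t\,\one[i\in W_t]$. By Fink's theorem~\cite{Fin64}, every
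finite discounted stochastic game has a stationary profile that is a Nash
equilibrium from every initial position. Let $x^\beta$ be such a profile, and
let $v^\beta_i(z)$ be its payoffs. They satisfy the optimality equation
\[
  v^\beta_i(z)=(1-\beta)\,\one[i\in W]
  +\beta\max_a\E\bigl[v^\beta_i(z')\bigm|z,\,a,\,x^\beta_{-i}(z)\bigr],
\]
where $z'$ is the next position, and every action in the support of
$x^\beta_i(z)$ attains the maximum. So (2) holds for $(x^\beta,v^\beta)$. So
does~(1), since the discounted payoff is at most~$1$ on winning plays and is~$0$
on the others.

Choose a sequence $\beta\to1$ along which $(x^\beta,v^\beta)$ converges, say to
$(\bar x,\bar v)$. The limit of the equation shows that $\bar v_i$ is a
non-negative supermartingale along the play whenever the other players
use~$\bar x_{-i}$. Also $\bar v_i(s,W)=1$ if $i\in W$. Hence, against
$\bar x_{-i}$, player~$i$ wins from~$z$ with probability at most $\bar v_i(z)$.
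Take $(x,v)=(x^\beta,v^\beta)$ for some~$\beta$ with
$\|v^\beta-\bar v\|_\infty\le\eps$.
\end{proof}

The single profile~$\bar x$ punishes all players at once, so nobody will need to
identify a deviator.

\begin{thm}\label{thm:correlated}
Every reachability game on a deterministic concurrent game structure, with any
number of players, has a correlated $\eps$-equilibrium for every $\eps>0$.
\end{thm}

\begin{proof}
Take $x$, $\bar x$, and~$v$ from Lemma~\ref{lem:discount}. The device samples an
entire play $z_0,d_0,z_1,d_1,\dots$ of the profile~$x$. In round~$t$ it sends
player~$i$ the position~$z_t$ and her own component of~$d_t$. Each player takes
the recommended action as long as the actual positions have agreed with the
announced ones. From the first disagreement on, she plays~$\bar x_i$ with fresh
randomisation. If all comply, the actual play is the sampled one. Player~$i$
then has payoff $\Prob(A)$, where $A$ is the event that she wins the sampled
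play.

Consider a deviation by player~$i$. By conditioning on her private randomisation
we may take it to be deterministic. Let $z'_t$ be the actual positions, and let
$\tau\le\infty$ be the first round~$t$ with $z'_{t+1}\ne z_{t+1}$. Condition on
$d_0,\dots,d_{t-1}$ and on her component of~$d_t$. These data determine whether
$\tau\ge t$ and, if so, which action she takes in round~$t$. The other
components of~$d_t$ still have distribution $x_{-i}(z_t)$. So by~(2),
\[
  \E\bigl[(v_i(z'_{t+1})-v_i(z_{t+1}))\,\one[\tau\ge t]\bigr]\le0.
\]
The difference vanishes when $\tau>t$, so the inequality also holds with
$\one[\tau=t]$. Using (3), then this inequality, and then~(1), we obtain
\begin{align*}
  \Prob(i\text{ wins and }\tau=t)
  &\le\E\bigl[(v_i(z'_{t+1})+\eps)\,\one[\tau=t]\bigr]\\
  &\le\E\bigl[(v_i(z_{t+1})+\eps)\,\one[\tau=t]\bigr]\\
  &\le\Prob(A\text{ and }\tau=t)+\eps\,\Prob(\tau=t).
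\end{align*}
The last step is valid because $d_0,\dots,d_t$ determine whether $\tau=t$, and
the sampled play continues from $z_{t+1}$ according to~$x$. When $\tau=\infty$,
she wins if and only if $A$ occurs. Summing over all values of~$\tau$ bounds her
payoff by $\Prob(A)+\eps$.
\end{proof}

\section{Rational Verification: Deciding Existence}\label{sec:undecidable}

Since equilibria may be missing, a verification tool has to ask whether a given
game has any. We show that this is undecidable. All strategies in this section
are randomised and run-based. A game is \emph{stopping} if, under every profile,
the play almost surely reaches an absorbing state.

We start from the following \emph{constrained} problem: given a reachability
game with a distinguished player~$0$, is there a Nash equilibrium in which
player~$0$ wins with probability~$1$? It is known to be undecidable in two
settings.
\begin{itemize}
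\item[(U1)] Three-player games without chance moves~\cite{BMS14}.
\item[(U2)] Ten-player turn-based stopping games with chance moves. This
  is~\cite[Theorem~4.9]{UW11}. That the games constructed there are stopping is
  observed in~\cite[Section~2]{BHT26}.
\end{itemize}
Bouyer, Markey, and Stan removed the constraint for games with signed rewards,
by attaching a game without an equilibrium. They noted that they had no such
game with non-negative rewards~\cite[Section~2.3]{BMS16}. We use their method
with the game~$G$.

\begin{thm}\label{thm:undecidable}
The following problems are undecidable.
\begin{enumerate}
\item Does a given four-player reachability game without chance moves have a
  Nash equilibrium?
\item Does a given ten-player reachability game with chance moves have an
  $\eps$-Nash equilibrium for every $\eps>0$?
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ be an instance of (U1) or~(U2), with players $0,1,2,\dots$. In case (U1)
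add a player~$3$ who has one action and never wins. Build a game~$H^*$ with a
new initial state, at which player~$0$ chooses between entering~$H$ and entering
a disjoint copy of~$G$. Players $1$, $2$, and~$3$ play their usual roles in the
copy. The other players have one action there. Player~$0$ wins as soon as the
copy is entered.

Suppose $H$ has a Nash equilibrium in which player~$0$ wins almost surely.
Entering~$H$ and playing that equilibrium is then a Nash equilibrium of~$H^*$.

Conversely, let $f$ be an $\eps$-Nash equilibrium of~$H^*$ with
$0\le\eps<1/120$, and let $\alpha$ be the probability that it enters the copy
of~$G$. A player can change her strategy in one of the two parts without
changing it in the other. So Theorem~\ref{thm:main} gives $\alpha\le120\eps$,
and the restriction of~$f$ to~$H$ is an $\eps'$-Nash equilibrium for
$\eps'=\eps/(1-120\eps)$. Player~$0$ can secure payoff~$1$ in~$H^*$, so her
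payoff under this restriction is at least $1-\eps'$. Taking $\eps=0$ and
applying~(U1) proves~(1).

For~(2), suppose that $H$ is stopping and that such a profile exists for every
$\eps>0$. The profiles of~$H$ form a countable product of simplices, so the
restrictions have a pointwise convergent subsequence as $\eps\to0$. In a finite
stopping game, the probability of not being absorbed by round~$t$ tends to~$0$
uniformly over all profiles. Hence payoffs are continuous in the profile. The
limit is therefore a Nash equilibrium of~$H$ in which player~$0$ wins almost
surely, and (U2) applies.
\end{proof}

\section{Concluding Remarks and Related Work}\label{sec:conclusion}

In the conventional model of strategies, three players with reachability goals
may have no approximately stable behaviour at all. In our example the players
see every state, and their goals depend only on states. Whether equilibria exist
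turns on a single action that has no effect on the transition taken. Merging two
bisimilar states hides that action.

\subsection*{Games with Observed Actions}
Computation-based strategies correspond to the usual assumption in the theory of
stochastic games. Under that assumption, approximate equilibria for long-run
average payoffs exist for two players~\cite{Vie00}, and for three players when
only one state is non-absorbing~\cite{Sol99}. Neyman~\cite{Ney26} recently
proved existence for any number of players when even the mixed actions are
observed, and he records the case of observed realised actions as open. Our
results do not decide that case. They do show that observation is essential
in~\cite{Sol99}. Indeed, if the lotteries of~$G$ are replaced by chance moves,
then one non-absorbing state remains, each player has two actions, and the proof
of Theorem~\ref{thm:main} applies unchanged.

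\subsection*{Two-Player Games}
With one non-absorbing state, and payoffs received only on absorption, two
players always have stationary $\eps$-equilibria~\cite{FTV96}. In that class our
example therefore has the least possible number of players. For general
two-player games, an existence theorem for parity goals is given
in~\cite{Cha05}, building on~\cite{Vie00}. The strategies in~\cite{Vie00}
monitor actions, and we have not determined whether this can always be avoided.

\subsection*{Other Non-Existence Results}
Earlier counter-examples rely on features that are absent here. They use stage
rewards that depend on unobserved actions~\cite{Cou92}, hidden
states~\cite{RZ20}, or continuous time~\cite{LSV05}. A preprint of
Simon~\cite{Sim23} announces a four-player example with general Borel payoffs,
on which we do not rely. The three-player game of~\cite{FTV97}, whose payoffs
resemble those in Table~\ref{tab:game}, has no stationary approximate
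equilibria, but it does have a periodic equilibrium.

\subsection*{Sources of the Constructions}
The game~$G$ combines a war of attrition with an inspection game. The update
of~$y_t$ in Section~\ref{sec:bisim} is a slowed-down form of the inspector's rule
in Dresher's game~\cite{Dre62}. The lottery states are jointly controlled
lotteries~\cite{AM95}. Following continuation values backwards is a standard
method~\cite{APS90,Sol01}, and best-response values are also tracked
in~\cite{BHT26}. What is new in Section~\ref{sec:main} is the game, together
with a convex invariant that holds for all profiles and so gives a uniform bound
on regret. The device in Theorem~\ref{thm:correlated} adapts an idea of Solan
and Vieille~\cite{SV02}, who reveal past recommendations so that the players can
compare them with the observed actions. Ours reveals the intended state, which
suffices for reachability goals on deterministic structures.

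\end{document}
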